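\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=25mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\law}{\operatorname{Law}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the phase transition\\ in a large network of locally interacting neurons}
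\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altamirano, Cortez, Jonckheere and Leskel\"a studied a network in which each spike excites a fixed number of randomly chosen neurons. They showed that its mean-field limit dies out or stays active according to the value of a reproduction number. We give a shorter proof of this phase transition. A single linear differential inequality shows that the mean potential is comparable to the probability that a neuron would fire again without further input, and the three regimes follow in a line or two each. The proof needs only a finite first moment, and it shows that the critical activity is of order $1/t$. Independently, we give direct proofs of their two theorems on large finite networks: propagation of chaos, without any coupling, and persistence, which we extend from logarithmic to exponentially long times.
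\end{abstract}

\bigskip
\noindent
\textbf{Keywords:} biological neural network, mean-field limit, phase transition, nonlinear Markov process, propagation of chaos, persistence

\tableofcontents

\section{Introduction}

\subsection{Stochastic models of spiking networks}

A basic question about a network of excitatory neurons is whether it can keep itself active after the stimulus has been removed. In the models considered here, the potential of a neuron leaks towards zero, the neuron fires at a rate determined by its potential, and firing resets the potential. Under mild assumptions a finite network of this kind eventually falls silent \cite{DO}. Sustained activity is therefore a property of the limit of many neurons, or of long transients in a finite network.

Much of the literature treats weak interactions, where a spike gives an impulse of order $1/N$ to each of the other $N-1$ neurons. Mean-field limits of such networks are derived in \cite{DGLP,FL,RT}, and their long-time behaviour is studied in \cite{CTV,FL,RT}. For bounded firing rates and sufficiently strong synapses, L\"ocherbach and Monmarch\'e \cite{LM} proved that the finite network survives for a time exponential in $N$. Impulses of order one, routed to random targets, appear in the replica-mean-field models of Baccelli and Taillefumier \cite{BT}, who analyse them through moment generating functions; see \cite{Dav} for propagation of chaos in that setting.

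This article concerns the model of Altamirano, Cortez, Jonckheere and Leskel\"a \cite{ACJL}, in which the firing rate is linear and a spike gives an impulse of order one to $\kappa$ random neurons. Their main result, \cite[Theorem 3.3]{ACJL}, is a phase transition for the mean-field limit, governed by an explicit reproduction number $\theta$. For $\kappa=2$ they also prove propagation of chaos, and deduce that a supercritical network stays active for a time of order at least $\log N$. All references to numbered statements and proofs in \cite{ACJL} are to the arXiv version.

\subsection{Original aspect of our proof and main contribution}

The only earlier proof of the phase transition that we know is the one in \cite{ACJL}. It starts from a differential equation for an exponential moment of the potential. It identifies the limit of this moment by a case analysis, according to whether the total activity is finite, using a subsequence along which the mean vanishes. For $\theta\le1$ this gives convergence to zero in probability. Convergence of the mean is then obtained from uniform integrability, which comes from a separate lemma bounding successive moments.

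We keep the differential equation, which is \eqref{eq:g} below. The new observation is the comparison
\[
g_t\le m_t\le \lambda g_t ,
\qquad\text{where } m_t=\E[Z_t],\quad g_t=\E[1-e^{-Z_t}],
\]
for the suitably scaled potential $Z_t$ and a constant $\lambda$. It holds in all regimes, because $m_t-\lambda g_t$ satisfies a linear differential inequality that keeps it nonpositive. The comparison turns \eqref{eq:g} into a logistic equation up to bounded factors, so the behaviour of $m_t$ can be read off directly (Theorem~\ref{the:phase}). We need no identification of limits, no moment lemma and no passage between modes of convergence. Uniform integrability becomes a by-product that the rest of the proof does not use. Two small steps for $\theta<1$ are the same as in \cite{ACJL}: the Gr\"onwall bound on $g_t$, and the remark that only finitely many excitations occur.

We then treat the finite network, for every $\kappa$, by two further short arguments.
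\begin{itemize}
\item Propagation of chaos (Theorem~\ref{the:chaos}) follows from one estimate on distribution functions. This replaces the two couplings in \cite{ACJL} and the results imported there from \cite{CF,FG}.
\item Persistence (Theorem~\ref{the:persist}) follows from a product Lyapunov function, without propagation of chaos. It holds for exponentially long times, as suggested in \cite[Remark 3.10]{ACJL}.
\end{itemize}

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} contains the proofs; that of the main theorem is Section~\ref{sec:proofphase} and can be read on its own. Section~\ref{sec:future} lists some questions left open.

\section{Model description}
\label{sec:model}

The parameters are a decay rate $\mu>0$, a firing constant $\gamma>0$, an impulse size $\rho>0$ and a number of targets $\kappa\in\N$. The initial potential is a random variable $Z_0\ge0$ with finite mean.

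\subsection{Finite network}

Let $N>\kappa$. The potentials $\bX_t=(X^1_t,\dots,X^N_t)$ start from independent copies of $Z_0$ and decay at exponential rate $\mu$ between firings. Neuron $i$ fires at rate $\gamma X^i_t$. Its potential then drops to $0$, and $\rho$ is added to the potential of each neuron in a uniformly chosen $\kappa$-element set $K\subset\{1,\dots,N\}\setminus\{i\}$. Writing $\langle\cdot\rangle_i$ for the average over these sets $K$, the generator is
\begin{equation}
\label{eq:generator}
\cL\phi(\bx)=-\mu\sum_i x_i\,\partial_i\phi(\bx)
+\gamma\sum_i x_i\Big\langle\phi\Big(\bx-x_ie_i+\rho\sum_{j\in K}e_j\Big)-\phi(\bx)\Big\rangle_i ,
\end{equation}
where $e_1,\dots,e_N$ are the unit vectors. The coordinates of $\bX_t$ are exchangeable. We write $\norm{\bx}=\sum_i x_i$.

\subsection{Mean-field process}

Let $\cN$ and $\cM$ be Poisson random measures on $\R_+^2$ with intensities $dt\,du$ and $\kappa\,dt\,du$, independent of each other and of $Z_0$. The mean-field process solves
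\begin{equation}
\label{eq:Z}
dZ_t=-\mu Z_t\,dt-Z_{t-}\int_0^\infty\ind{u\le\gamma Z_{t-}}\,\cN(dt,du)
+\rho\int_0^\infty\ind{u\le\gamma\E[Z_t]}\,\cM(dt,du).
\end{equation}
For the last term to make sense, a solution is required to have a locally integrable mean. Thus $Z_t$ decays at rate $\mu$, is reset at rate $\gamma Z_t$, and jumps up by $\rho$ at the points $T_1<T_2<\cdots$ of a Poisson process with intensity $\kappa\gamma\E[Z_t]$. Existence and uniqueness are shown in \cite[Theorem 3.2]{ACJL}. Our arguments apply to any solution and do not rely on that result.

\section{Main results}
\label{sec:results}

As in \cite{ACJL}, the results are expressed through two constants and a bounded metric:
\[
\theta=\kappa(1-e^{-\rho\gamma/\mu}),\qquad
\theta_c=\kappa\rho\gamma/\mu,\qquad
\omega(x,y)=1-e^{-(\gamma/\mu)|x-y|}.
\]

\subsection{Phase transition in the mean field}

Our main theorem contains every assertion of \cite[Theorem 3.3]{ACJL}. It drops the assumption $\E[Z_0^2]<\infty$ and adds decay rates for the mean.

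\begin{theorem}[Phase transition in the mean-field limit]
\label{the:phase}
Suppose that $0<\E[Z_0]<\infty$. The family $(Z_t)_{t\ge0}$ is uniformly integrable, and there are constants $c,C>0$ such that the following holds for all $t\ge0$.
\begin{itemize}
\item If $\theta<1$, then
\[
\E[\omega(Z_t,0)]\le\E[\omega(Z_0,0)]\,e^{-(1-\theta)\mu t}
\qquad\text{and}\qquad
\E[Z_t]\le Ce^{-(1-\theta)\mu t}.
\]
In particular $\E[Z_t]\to0$ and $\int_0^\infty\E[Z_t]\,dt<\infty$. Moreover, $Z_t\to0$ almost surely.
\item If $\theta=1$, then $c/(1+t)\le\E[Z_t]\le C/(1+t)$. In particular $\E[Z_t]\to0$ and $\int_0^\infty\E[Z_t]\,dt=\infty$.
\item If $\theta>1$, then $\E[Z_t]\ge c$.
\end{itemize}
\end{theorem}

The picture behind the proof is that of an epidemic. A neuron at potential $z$ that receives no further input fires with probability $\omega(z,0)$, so $g_t=\E[\omega(Z_t,0)]$ is the fraction of neurons that are due to fire. Each spike removes one such neuron and recruits $\theta(1-g_t)$ new ones on average. Hence $g_t$ follows a logistic curve, run on a clock set by the firing rate per due neuron. The proof shows that this rate stays between two positive constants.

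\subsection{Approximation using the mean field}

Let $f_t=\law(Z_t)$ and $\bar\bX_t=\frac1N\sum_i\delta_{X^i_t}$, and let $W_1$ be the $1$-Wasserstein distance. For $\kappa=2$ the next statement is \cite[Theorem 3.7]{ACJL}.

\begin{theorem}[Propagation of chaos]
\label{the:chaos}
Let $\kappa\in\N$ and $\E[Z_0^2]<\infty$. There is a constant $C$ such that, for all $N>\kappa$ and $t\ge0$,
\[
\E\big[W_1(f_t,\bar\bX_t)\big]\le\frac{C}{N^{1/3}}\times
\begin{cases}
1,&\theta_c<1,\\
1+t,&\theta_c=1,\\
e^{(\theta_c-1)\mu t},&\theta_c>1.
\end{cases}
\]
\end{theorem}

\subsection{Persistence}

The last result strengthens \cite[Theorem 3.9]{ACJL}, where $\kappa=2$ and the time horizon is of order $\log N$. Its subcritical part, included for completeness, is proved as in \cite{ACJL}.

\begin{theorem}[Persistence]
\label{the:persist}
Let $\kappa\in\N$ and $0<\E[Z_0]<\infty$.
\begin{itemize}
\item If $\theta>1$, there are $c,\epsilon>0$ such that $\E[X^1_t]\ge\epsilon$ for all $N>\kappa$ and all $t\le ce^{cN}$.
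\item If $\theta<1$, then $\E[\omega(X^1_t,0)]\le\E[\omega(X^1_0,0)]\,e^{-(1-\theta)\mu t}$. If also $\theta_c<1$, then $\E[X^1_t]\le\E[X^1_0]\,e^{-(1-\theta_c)\mu t}$.
\end{itemize}
\end{theorem}

\section{Proofs}
\label{sec:proofs}

Multiplying potentials by $\gamma/\mu$ and time by $\mu$, we may assume that $\mu=\gamma=1$. Then $\theta=\kappa(1-e^{-\rho})$ and $\theta_c=\kappa\rho$. Put
\[
\omega(z)=1-e^{-z},\qquad m_t=\E[Z_t],\qquad g_t=\E[\omega(Z_t)].
\]
For $\phi(z)=z$ and for $\phi=\omega$, Dynkin's formula reads
\begin{equation}
\label{eq:dynkin}
\frac{d}{dt}\E[\phi(Z_t)]
=-\E\big[Z_t\phi'(Z_t)+Z_t\phi(Z_t)\big]+\kappa m_t\,\E\big[\phi(Z_t+\rho)-\phi(Z_t)\big].
\end{equation}
No further moment assumption is needed for this. Along a trajectory, $\phi(Z_t)$ plus the losses from leak and resets equals $\phi(Z_0)$ plus the gains from excitations. All these terms are nonnegative, and the gains have mean at most $\theta_c\int_0^tm_s\,ds<\infty$. So we may take expectations and compensate the jumps. In particular $m$ and $g$ are locally absolutely continuous. Relations between derivatives are understood to hold almost everywhere.

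\subsection{Phase transition in the mean field (Theorem~\ref{the:phase})}
\label{sec:proofphase}

\begin{proof}[Proof of Theorem~\ref{the:phase}]
The two instances of \eqref{eq:dynkin} are
\begin{align}
g_t'&=\big(\theta(1-g_t)-1\big)\,m_t,\label{eq:g}\\
m_t'&=\theta_c m_t-\E[Z_t(1+Z_t)].\label{eq:m}
\end{align}
By \eqref{eq:g}, the quantity $\theta(1-g_t)-1$ equals its initial value times $\exp(-\theta\int_0^tm_s\,ds)$. So $g_t$ stays between $g_0\in(0,1)$ and $1-1/\theta$. In particular $g_t'\ge(b-1)m_t$, where $b=\min\{1,\theta(1-g_0)\}>0$.

\medskip\noindent
\emph{The comparison.} Let $\lambda=\max\{m_0/g_0,\ \theta_c/b\}$. Since $\omega(z)\ge z/(1+z)$, the inequality of arithmetic and geometric means gives $z(1+z)+\lambda^2\omega(z)\ge2\lambda z$. Hence \eqref{eq:m} yields $m_t'\le(\theta_c-2\lambda)m_t+\lambda^2g_t$, and so
\[
(m_t-\lambda g_t)'\ \le\ (\theta_c-\lambda b)\,m_t-\lambda(m_t-\lambda g_t)\ \le\ -\lambda(m_t-\lambda g_t).
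\]
Thus $e^{\lambda t}(m_t-\lambda g_t)$ is nonincreasing, and it is nonpositive at $t=0$. As $\omega(z)\le z$, we obtain
\begin{equation}
\label{eq:comparison}
g_t\le m_t\le\lambda g_t\qquad\text{for all }t\ge0.
\end{equation}

\noindent
\emph{The three regimes.} We combine \eqref{eq:g} with \eqref{eq:comparison}.
\begin{itemize}
\item If $\theta<1$, then $g_t'\le-(1-\theta)g_t$. So $g_t\le g_0e^{-(1-\theta)t}$ and $m_t\le\lambda e^{-(1-\theta)t}$.
\item If $\theta=1$, then $g_t'=-m_tg_t$, so $g_t>0$ and $(1/g_t)'=m_t/g_t\in[1,\lambda]$. Therefore
\[
\frac{1}{1/g_0+\lambda t}\le m_t\le\frac{\lambda}{1/g_0+t}.
\]
\item If $\theta>1$, then $m_t\ge g_t\ge\min\{g_0,\,1-1/\theta\}>0$.
\end{itemize}

\noindent
\emph{The trajectories.} Ignoring the resets gives
\[
Z_t\le e^{-t}Z_0+S_t,\qquad S_t=\rho\sum_{k:\,T_k\le t}e^{-(t-T_k)}.
\]
The Poisson points $T_k$ have intensity $\kappa m_t\le\kappa\lambda$, so $\E[S_t]\le\kappa\lambda\rho$ and $\operatorname{Var}(S_t)\le\kappa\lambda\rho^2$. Hence $(Z_t)_{t\ge0}$ is uniformly integrable. If $\theta<1$, the expected number of points is $\kappa\int_0^\infty m_t\,dt<\infty$. Then $S_t\to0$, and so $Z_t\to0$, almost surely.
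\end{proof}

\subsection{Convergence to the mean field (Theorem~\ref{the:chaos})}

In the finite network, neuron $j$ is excited at rate $\kappa M^j_t$, where $M^j_t=\frac1{N-1}\sum_{i\ne j}X^i_t$. Thus
\begin{equation}
\label{eq:dynkinX}
\frac{d}{dt}\E[\phi(X^1_t)]
=-\E\big[X^1_t\phi'(X^1_t)+X^1_t\phi(X^1_t)\big]+\kappa\,\E\big[M^1_t\big(\phi(X^1_t+\rho)-\phi(X^1_t)\big)\big].
\end{equation}
A firing raises $\norm{\bX_t}$ by at most $\kappa\rho$, so the number of firings is dominated by a linear birth process. It follows that $\E[\norm{\bX_t}^q]$ is locally bounded in $t$ whenever $\E[Z_0^q]<\infty$, for $q=1,2$. The gain term is therefore integrable, and the argument for \eqref{eq:dynkin} justifies \eqref{eq:dynkinX} for $\phi(z)=z$ and $\phi=\omega$. If $\E[Z_0^2]<\infty$, it also justifies both formulas for $\phi(z)=z^2$.

\begin{lemma}
\label{lem:moments}
We have $\E[X^1_t]\le n_*:=\max\{m_0,\theta_c\}$. If $\E[Z_0^2]<\infty$, then $\E[(X^1_t)^2]$ and $\E[Z_t^2]$ are bounded by a constant $B$ independent of $t$ and $N$.
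\end{lemma}

\begin{proof}
Let $n_t=\E[X^1_t]$ and $s_t=\E[(X^1_t)^2]$. By \eqref{eq:dynkinX}, exchangeability, and the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}
\label{eq:moments}
n_t'\le(\theta_c-1)n_t-n_t^2,\qquad
s_t'\le-s_t^{3/2}+\theta_c\big(2s_t+\rho s_t^{1/2}\big).
\end{equation}
By \eqref{eq:dynkin}, the second inequality also holds for $\E[Z_t^2]$. The first right-hand side is negative for $n_t>\theta_c$, and the second is negative above a level depending only on $\kappa$ and $\rho$.
\end{proof}

On the line, $W_1$ is the $L^1$ distance between distribution functions, a standard tool for one-dimensional particle systems; see for example \cite{BJ}. We test the difference of the distribution functions against a convex function, in the manner of Kruzhkov's entropy method \cite{Kr}. The convex function is Huber's smoothed absolute value \cite{Hu}.

\begin{proof}[Proof of Theorem~\ref{the:chaos}]
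Constants $C$ do not depend on $t$ or $N$. Integrals without limits are over $(0,\infty)$. Define
\[
G_t(x)=\PP(Z_t>x),\qquad H_t(x)=\frac1N\sum_i\ind{X^i_t>x},\qquad D_t=H_t-G_t .
\]
Then $D_t=0$ on $(-\infty,0)$, and we have to bound $w_t=\E\int|D_t|$. Let $\varepsilon=N^{-2/3}$ and
\[
\beta(d)=\begin{cases}d^2/(2\varepsilon),&|d|\le\varepsilon,\\ |d|-\varepsilon/2,&|d|>\varepsilon,\end{cases}
\qquad\qquad U_t=\E\int\beta(D_t).
\]
We have $|d|\le\beta(d)+\min\{\varepsilon,|d|\}$, and $\E|D_t(x)|\le2B/x^2$ by Lemma~\ref{lem:moments}. Also $\beta(d)\le d^2/(2\varepsilon)$ and $\E[D_0(x)^2]\le G_0(x)/N$. Therefore
\begin{equation}
\label{eq:wU}
w_t\le U_t+\int\min\{\varepsilon,2B/x^2\}\,dx\le U_t+CN^{-1/3},
\qquad U_0\le\frac{m_0}{2\varepsilon N}\le CN^{-1/3}.
\end{equation}

\noindent
\emph{Evolution.} Fix $y>0$ and follow the moving level $x=ye^{-t}$, which a potential can cross only by jumping. Since $\E[Z_t\ind{Z_t>x}]=xG_t(x)+\int_x^\infty G_t$, the function $t\mapsto G_t(ye^{-t})$ has derivative $A_tG_t(x)$, where $A_t$ is the linear operator
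\[
A_tF(x)=-xF(x)-\int_x^\infty F+\kappa m_t\big(F(x-\rho)-F(x)\big).
\]
The process $H_t(ye^{-t})$ changes only at firings. When $i$ fires and excites $K$, it changes by
\[
J_{i,K}(x)=\frac1N\Big(-\ind{X^i>x}+\sum_{j\in K}\ind{x-\rho<X^j\le x}\Big),
\]
with the potentials evaluated just before the firing. Its drift is therefore
\[
\sum_iX^i_t\langle J_{i,K}(x)\rangle_i=A_tH_t(x)+R_t(x),
\qquad
R_t(x)=\frac\kappa N\sum_j(M^j_t-m_t)\,\ind{x-\rho<X^j_t\le x}.
\]
Put $Q_t(x)=\sum_iX^i_t\langle J_{i,K}(x)^2\rangle_i$. We apply Dynkin's formula to $\beta(D_t(ye^{-t}))$ and use $\beta(d+h)\le\beta(d)+\beta'(d)h+h^2/(2\varepsilon)$. Then we integrate over $y$, which the bounded second moments permit. As $|\beta'|\le1$, this gives
\begin{equation}
\label{eq:U}
e^tU_t\le U_0+\int_0^te^s\,\E\int\Big(\beta'(D_s)\,A_sD_s+|R_s|+\frac{Q_s}{2\varepsilon}\Big)dx\,ds .
\end{equation}

\noindent
\emph{The first term is nonpositive.} Omit the time index and write $\sigma=\beta'(D)$. By convexity,
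\[
\int\sigma(x)\big(D(x-\rho)-D(x)\big)\,dx\le\int\big(\beta(D(x-\rho))-\beta(D(x))\big)\,dx=0 .
\]
For the rest of $\int\sigma\,AD$, note that
\[
\big(\sigma(x)+\sigma(z)\big)D(z)\ \ge\ \varepsilon\big(\sigma(x)+\sigma(z)\big)\sigma(z)\ \ge\ \varepsilon\,\sigma(x)\sigma(z).
\]
Indeed, the first inequality is an equality when $|D(z)|\le\varepsilon$. Otherwise $D(z)=|D(z)|\sigma(z)$ with $|\sigma(z)|=1\ge|\sigma(x)|$, and the middle expression is nonnegative. Hence
\[
\int\sigma(x)\Big(xD(x)+\int_x^\infty D\Big)dx
=\iint_{0<x<z}\big(\sigma(x)+\sigma(z)\big)D(z)\,dx\,dz
\ge\frac\varepsilon2\Big(\int\sigma\Big)^2\ge0 .
\]

\noindent
\emph{The other two terms.} With $\bar M_t=\norm{\bX_t}/N$, we have $\bar M_t-m_t=\int D_t$ and $M^j_t-\bar M_t=(\bar M_t-X^j_t)/(N-1)$. Moreover $\int J_{i,K}^2\le(X^i+\kappa^2\rho)/N^2$. So Lemma~\ref{lem:moments} gives
\[
\E\int|R_t|\le\theta_cw_t+\frac CN,\qquad\qquad \E\int\frac{Q_t}{2\varepsilon}\le\frac{C}{\varepsilon N}=CN^{-1/3}.
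\]
Inserting these bounds and \eqref{eq:wU} into \eqref{eq:U}, we get $e^tU_t\le U_0+\int_0^te^s(\theta_cU_s+CN^{-1/3})\,ds$. Gr\"onwall's lemma and \eqref{eq:wU} now yield
\[
w_t\le CN^{-1/3}\Big(1+e^{(\theta_c-1)t}+\int_0^te^{(\theta_c-1)s}\,ds\Big),
\]
which gives the stated bound in each of the three cases.
\end{proof}

\subsection{Persistence (Theorem~\ref{the:persist})}

\begin{proof}[Proof of Theorem~\ref{the:persist}]
Let $\theta>1$, and set $\delta=(\theta-1)/\theta^2\in(0,1)$ and $\eta=(\theta-1)/(2\theta)$. Define
\[
\psi(z)=1-\delta\omega(z),\qquad \Phi(\bx)=\prod_j\psi(x_j),\qquad \Phi_i(\bx)=\prod_{j\ne i}\psi(x_j).
\]
Since $\psi(0)=1$ and $\psi+\psi'=1-\delta$, formula \eqref{eq:generator} gives
\[
\cL\Phi(\bx)=\sum_ix_i\,\Phi_i(\bx)\,\Gamma_i,
\qquad
\Gamma_i=\Big\langle\prod_{j\in K}\frac{\psi(x_j+\rho)}{\psi(x_j)}\Big\rangle_i-1+\delta .
\]
The $j$th ratio is at most $1-\delta(1-e^{-\rho})e^{-x_j}$. So the product is at most $e^{-a_K}\le1-a_K+a_K^2/2$, where $a_K=\delta(1-e^{-\rho})\sum_{j\in K}e^{-x_j}\in[0,\delta\theta]$. With $v_i=\frac1{N-1}\sum_{j\ne i}\omega(x_j)$, we have $\langle a_K\rangle_i=\delta\theta(1-v_i)$, and hence
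\[
\Gamma_i\le\delta-\delta\theta(1-v_i)+\tfrac12\delta^2\theta^2=\delta\theta(v_i-\eta).
\]
If $v_i\le\eta$, then $\Gamma_i\le0$. If $v_i>\eta$, then $\Phi_i\le e^{-\delta\eta(N-1)}$, while $\Gamma_i\le\delta\le1$ always. Putting $\alpha=\delta\min\{g_0,\eta/2\}>0$, we conclude that
\[
\cL\Phi(\bx)\le e^{-\alpha N}\norm{\bx},\qquad \E[\Phi(\bX_0)]=(1-\delta g_0)^N\le e^{-\alpha N}.
\]
By convexity, $\psi(z)\ge e^{-\delta z}$. Jensen's inequality, Dynkin's formula and Lemma~\ref{lem:moments} therefore give
\[
e^{-\delta N\E[X^1_t]}\le\E[\Phi(\bX_t)]\le(1+n_*Nt)\,e^{-\alpha N}.
\]
For $t\le\frac{\alpha}{2n_*}e^{\alpha N/4}$ we have $1+n_*Nt\le e^{\alpha N/2}$, because $1+2ue^u\le e^{2u}$ for $u\ge0$. For all such $t$ it follows that $\E[X^1_t]\ge\alpha/(2\delta)$.

Now let $\theta<1$. By \eqref{eq:dynkinX} and exchangeability,
\[
\frac d{dt}\E[\omega(X^1_t)]=-\E[X^1_t]+\theta\,\E\big[M^1_te^{-X^1_t}\big]
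\le-(1-\theta)\E[X^1_t]\le-(1-\theta)\E[\omega(X^1_t)].
\]
Gr\"onwall's lemma, applied to this and to the first inequality in \eqref{eq:moments}, gives the two remaining claims.
\end{proof}

\begin{remark}
For $\delta=1$ the function $\Phi$ becomes $e^{-\norm{\bx}}$, which is used in \cite{ACJL} to prove eventual extinction. In general, $\Phi$ is the generating function, at $1-\delta$, of the number of neurons due to fire. The argument is thus a version of the classical exponential supermartingale for a random walk with positive drift.
\end{remark}

\section{Possible further research}
\label{sec:future}

For $\theta>1$, equation \eqref{eq:g} and Theorem~\ref{the:phase} show that $g_t\to1-1/\theta$. They do not show that the law of $Z_t$ converges, and we do not settle the conjecture to that effect in \cite[Remark 3.5]{ACJL}.

For the finite network, it would be interesting to find the exact exponential order of the survival time. One may also ask whether the approximation in Theorem~\ref{the:chaos} remains accurate over exponentially long times when $\theta>1$.

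\end{document}
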